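\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trv}{trans}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{\bf Diophantine approximation on rough manifolds and sharp lower bounds for Hausdorff dimension}
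\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n=d+m$ and $\frac1n<\tau<\frac1m$. Beresnevich, Lee, Vaughan and Velani proved that the simultaneously $\tau$-approximable points on any $d$-dimensional $C^2$ submanifold of $\R^n$ form a set of Hausdorff dimension at least $s=\frac{n+1}{\tau+1}-m$. We determine how much smoothness this requires, and what remains true with none. The bound $s$ holds on every $C^{1,\alpha}$ submanifold if and only if $1+\alpha\ge d/s$. On every compact set of topological dimension at least $d$, and hence on every topological, Lipschitz or $C^1$ submanifold of dimension $d$, the $\tau$-approximable points have dimension at least $\frac{(n+1)(1-m\tau)}{\tau+1}$. This is best possible: one $C^1$ manifold attains it for all $\tau$. In both lower bounds the Hausdorff measure at the stated exponent is infinite.
\end{abstract}

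\section{Introduction}

For a function $\psi:\N\to\R^+$, let $\cS_n(\psi)$ be the set of $\vv y\in\R^n$ for which
\begin{equation}\label{app}
|q\vv y-\vv p|<\psi(q)
\end{equation}
has infinitely many solutions $(q,\vv p)\in\N\times\Z^n$. Here $|\cdot|$ is the supremum norm. When $\psi(q)=q^{-\tau}$ the set is denoted by $\cS_n(\tau)$. We write $\dim$ for Hausdorff dimension and $\cH^t$ for $t$-dimensional Hausdorff measure. By Dirichlet's theorem $\cS_n(\frac1n)=\R^n$, and by the Jarn\'ik--Besicovitch theorem $\dim\cS_n(\tau)=\frac{n+1}{\tau+1}$ for $\tau\ge\frac1n$.

Let $\cM\subset\R^n$ be a submanifold of dimension $d\ge1$ and codimension $m\ge1$. If codimensions add, then $\cS_n(\tau)\cap\cM$ has dimension
$$
s:=\frac{n+1}{\tau+1}-m\,.
$$
Most work on this prediction assumes that $\cM$ is non-degenerate. For non-degenerate planar curves it is correct when $\frac12\le\tau<1$ \cite{BDV,VV}. The lower bound is known on analytic non-degenerate manifolds for $\tau<\frac1m$ \cite{B12}, and the underlying count of rational points has recently been extended to $\tau\le\frac3{2m+1}$ \cite{BD2}. On all non-degenerate manifolds the prediction is correct for $\tau$ near $\frac1n$ \cite{BY,BD1}.

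Beresnevich, Lee, Vaughan and Velani discovered that the lower bound needs no curvature at all. From now on we assume that
\begin{equation}\label{range}
\tfrac1n<\tau<\tfrac1m\qquad\text{and}\qquad\inf_{q\in\N}q^\tau\psi(q)>0\,.
\end{equation}

\begin{thmA}[\cite{BLVV}]
If $\cM$ is a $C^2$ submanifold of $\R^n$ of dimension $d$, then $\cH^s(\cS_n(\psi)\cap\cM)=\infty$. In particular,
\begin{equation}\label{JB}
\dim\cS_n(\tau)\cap\cM\ge s\,.
\end{equation}
\end{thmA}

They also showed that the range $\tau<\frac1m$ cannot be enlarged. The remaining hypothesis is smoothness. The weighted extensions of Theorem~A in \cite{BLW,AW} retain the $C^2$ assumption. The results that we know below $C^2$ concern special classes of curves, such as uniform limits of planar curves with pinched curvature \cite{BZ} or, for the counting problem, strongly oscillating graphs \cite{APZ}.

Our first theorem removes smoothness altogether. Put
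$$
\sigma:=\frac{(n+1)(1-m\tau)}{\tau+1}\qquad\text{and}\qquad
\alpha_0:=\frac ds-1=\frac{n\tau-1}{d+1-m\tau}\,.
$$
One checks that
\begin{equation}\label{ids}
0<\sigma<s<d,\qquad d-\sigma=(m+1)(d-s),\qquad 1-m\alpha_0=\sigma/s\,.
\end{equation}

\begin{thm}\label{t1}
Let $X\subset\R^n$ be any compact set of topological dimension at least $d$. Then $\cH^\sigma(\cS_n(\psi)\cap X)=\infty$. In particular,
$$
\dim\cS_n(\tau)\cap X\ge\sigma\,.
$$
\end{thm}

This may be viewed as a Diophantine refinement of Szpilrajn's inequality between Hausdorff and topological dimension \cite{Sz}.

A submanifold is of class $C^{1,\alpha}$ if locally, after permuting coordinates, it is the graph of a map with $\alpha$-H\"older derivative. By $C^{1,0}$ we mean $C^1$. The second theorem gives the full conclusion of Theorem~A under a weaker hypothesis.

\begin{thm}\label{t2}
Let $\cM$ be any $C^{1,\alpha}$ submanifold of $\R^n$ of dimension $d$. If $\alpha\ge\alpha_0$, then $\cH^s(\cS_n(\psi)\cap\cM)=\infty$. If $0<\alpha\le\alpha_0$, then
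$$
\cH^t(\cS_n(\psi)\cap\cM)=\infty\qquad\text{for}\qquad t=\sigma+\frac{m\alpha(1-m\tau)}{\tau-\alpha}\,.
$$
\end{thm}

The exponent $t$ increases from $\sigma$ to $s$ as $\alpha$ increases from $0$ to $\alpha_0$. The third theorem shows that neither $\sigma$ nor $\alpha_0$ can be improved.

\begin{thm}\label{t3}
For every $0\le\alpha<\frac1m$ there is a $C^{1,\alpha}$ submanifold $\cM_\alpha$ of $\R^n$ of dimension $d$ such that
$$
\dim\cS_n(\tau)\cap\cM_\alpha=\min\Big\{s,\ \frac{\sigma}{1-m\alpha}\Big\}\qquad\text{for all }\ \tfrac1n<\tau<\tfrac1m\,.
$$
\end{thm}

In view of \eqref{ids}, the three theorems combine as follows.

\begin{cor}
Consider submanifolds $\cM$ of $\R^n$ of dimension $d$.
\begin{itemize}
\item[\rm(a)] The minimum of $\dim\cS_n(\tau)\cap\cM$ over all $C^1$ submanifolds is $\sigma$. The same holds for Lipschitz submanifolds and for topological submanifolds.
\item[\rm(b)] The bound \eqref{JB} holds on every $C^{1,\alpha}$ submanifold if and only if $\alpha\ge\alpha_0$. It does so for all $\tau\in(\frac1n,\frac1m)$ if and only if $\alpha\ge\frac1m$.
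\end{itemize}
\end{cor}

For example, let $\frac12<\tau<1$. Every planar continuum with more than one point meets $\cS_2(\tau)$ in dimension at least $\frac{3-3\tau}{1+\tau}$, with equality for some $C^1$ curve. The familiar lower bound $\frac{2-\tau}{1+\tau}$ holds on all $C^{1,\alpha}$ curves precisely when $\alpha\ge\frac{2\tau-1}{2-\tau}$.

For $0<\alpha<\alpha_0$ we do not determine the minimum over $C^{1,\alpha}$ submanifolds. Theorems~\ref{t2} and~\ref{t3} bound it from both sides; see \S\ref{s:end}.

\section{The main ingredients}

We may assume that $\psi(q)=cq^{-\tau}$ with $c>0$. Put
$$
\nu:=\frac1{\tau+1},\qquad\beta:=(m+1)\nu-m=\frac{1-m\tau}{\tau+1},\qquad\text{so that}\quad\sigma=(n+1)\beta\,.
$$
Distances and balls $B(\vv x,r)$ refer to the supremum norm, and $\|\cdot\|$ is the Euclidean norm. Note that if \eqref{app} has solutions with $|q\vv y-\vv p|$ arbitrarily small, then $\vv y\in\cS_n(\psi)$: either there are infinitely many of them, or $\vv y$ is rational.

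A \emph{form} is an affine function $P:\R^n\to\R$. We identify it with its vector of coefficients in $\R^{n+1}$, the constant term first, and call it \emph{integral} if this vector lies in $\Z^{n+1}$. A \emph{chart} is an invertible affine map $\pi(\vv z)=\vv y+A\vv z$ of $\R^n$, and $\det\pi:=|\det A|$. To a chart we attach the mutually dual lattices
$$
\Gamma(\pi):=\{P\circ\pi:P\text{ integral}\},\qquad
\Lambda(\pi):=\big\{\big(q,A^{-1}(\vv p-q\vv y)\big):(q,\vv p)\in\Z^{n+1}\big\}.
$$
The first has covolume $\det\pi$. Let $\lambda(\pi)$ be the least supremum norm of a non-zero vector of the second.

\begin{lem}\label{gon}
Let $\pi$ be a chart and $T>0$. The following hold with constants depending only on $n$.
\begin{itemize}
\item[\rm(a)] If $\Gamma(\pi)$ contains $d$ linearly independent vectors of norm at most $T$, then
\begin{align}
\lambda(\pi)^{m+1}&\ll\frac{T^d}{\det\pi}\,,\label{down}\\
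\#\{L\in\Gamma(\pi):|L|\le T\}&\ll\frac{T^{n+1}}{\det\pi}\max\Big\{1,\frac1{T\lambda(\pi)}\Big\}^{m+1}.\label{count}
\end{align}
\item[\rm(b)] If $T\lambda(\pi)$ is sufficiently large, then every ball of radius $T$ in $\R^{n+1}$ contains $\gg T^{n+1}/\det\pi$ points of $\Gamma(\pi)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu_1\le\dots\le\mu_{n+1}$ be the successive minima of $\Gamma(\pi)$. By the theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas}, $\prod_i\mu_i\asymp\det\pi$ and $\mu_{n+1}\asymp1/\lambda(\pi)$. In (a) we have $\mu_d\le T$, so $\det\pi\ll T^d\mu_{n+1}^{m+1}$. This is \eqref{down}. The number of lattice points of norm at most $T$ is
$$
\ll\prod_i\max\{1,T/\mu_i\}\asymp\frac{T^{n+1}}{\det\pi}\prod_i\max\{1,\mu_i/T\}.
$$
The first $d$ factors on the right equal $1$, and \eqref{count} follows. For (b), compare volumes, using a fundamental domain of diameter $\ll\mu_{n+1}$.
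\end{proof}

Inequality \eqref{down} is an instance of the classical transference from rational planes to rational points; compare \cite{Lau}.

\begin{rem}
Here is the heuristic behind $\sigma$. A system of $d$ independent integral forms of size $H$ cuts out a rational plane of dimension $m$. By \eqref{down}, all points within $\delta\asymp H^{-d/\beta}$ of this plane admit a solution of \eqref{app}. There are about $H^{d(n+1)}\asymp\delta^{-\sigma}$ such systems. A rough manifold can bend around individual rational points, but topology forces it to cross these planes.
\end{rem}

For Theorem~\ref{t2} we need an extension of the Mass Transference Principle of Beresnevich and Velani \cite{BV}. It is due to Koivusalo and Rams \cite{KR} for dimension and to Zhong \cite[Theorem 1.6]{Zh} for measure. We use the formulation in \cite[\S1.1]{He}, in which $\cH^t_\infty$ denotes Hausdorff content.

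\begin{thmB}
Let $0<t<d$. Let $B_i$ be balls in a cube of $\R^d$, with radii $r_i\to0$, such that $\limsup B_i$ has full Lebesgue measure in the cube. Let $E_i\subset B_i$ be open sets with $\inf_i r_i^{-d}\,\cH^t_\infty(E_i)>0$. Then $\cH^t(\limsup E_i)=\infty$.
\end{thmB}

\section{Arbitrary compact sets: proof of Theorem~\ref{t1}}

The set $X$ carries no natural measure to transfer. Instead we construct a random subset of $\cS_n(\psi)$ which always meets $X$, but meets any given ball of radius $\rho$ with probability $o(\rho^\sigma)$. Testing dimension against a random set is a standard device in probability; see \cite[Chapter 9]{MP}.

\subsection{Random frames}

By the sum theorem for topological dimension and an integer translation, we may assume that $X\subset\I:=[0,1]^n$. We use the theorem on partitions of Eilenberg and Otto \cite[Theorem 1.7.9]{Eng}. It provides $d$ pairs $(A_i,B_i)$ of disjoint closed subsets of $X$ such that, whenever closed sets $L_i\subset X$ separate $A_i$ from $B_i$ in $X$, the intersection $L_1\cap\dots\cap L_d$ is non-empty. In particular all $A_i$ and $B_i$ are non-empty.

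An \emph{$i$-th wall} is a closed subset of $\I$, disjoint from $A_i\cup B_i$, which meets every path in $\I$ from $A_i$ to $B_i$. A \emph{frame} is a tuple $\Sigma=(\Sigma_1,\dots,\Sigma_d)$ in which $\Sigma_i$ is an $i$-th wall. The path components of $\I\setminus\Sigma_i$ are open in $\I$, so $\Sigma_i\cap X$ separates $A_i$ from $B_i$ in $X$. Hence every frame satisfies
\begin{equation}\label{hit}
X\cap\Sigma_1\cap\dots\cap\Sigma_d\ne\emptyset\,.
\end{equation}
For a random frame $\Sigma$, a point $\vv x\in\I$ and $\rho>0$, put
$$
p_\Sigma(\vv x,\rho):=\mathbb P\{\dist(\vv x,\Sigma_i)\le\rho\text{ for all }i\}.
$$
All our walls are zero sets of random continuous functions, so these events are measurable. Call $\Sigma$ \emph{regular} if $p_\Sigma(\vv x,\rho)\le C\rho^d$ for some constant $C$ and all $\vv x,\rho$, and the distances $\dist(\Sigma_i,A_i\cup B_i)$ have a positive non-random lower bound. An example is
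$$
\Sigma_i=\{\vv x\in\I:\dist(\vv x,A_i)=\xi_i\dist(A_i,B_i)\},
$$
where the $\xi_i$ are independent and uniform on $[\frac13,\frac23]$.

Let $\pi_{\vv x,\rho}(\vv z):=\vv x+\rho\vv z$ and $\lambda(\vv x,\rho):=\lambda(\pi_{\vv x,\rho})$. Then
\begin{equation}\label{move}
\lambda(\vv x,\rho)\le2\lambda(\vv y,\rho)\qquad\text{if }|\vv x-\vv y|\le\rho\,.
\end{equation}
Fix $0<\ve<\frac12$ with $(2\ve)^{1+\tau}<c$. Say that $\vv x$ is \emph{approximated at scale} $\rho\le1$ if $\lambda(\vv x,\rho)\le2\ve\rho^{-\nu}$. In this case there is $(q,\vv p)$ with
$$
1\le q\le2\ve\rho^{-\nu},\qquad|q\vv x-\vv p|\le2\ve\rho^{\tau\nu}<\psi(q).
$$
So a point approximated at arbitrarily small scales lies in $\cS_n(\psi)$.

\begin{prop}\label{step}
Let $\Sigma$ be a regular random frame and let $\eta>0$. For every sufficiently small $\ell>0$ there are a number $\ell'>0$ and a regular random frame $\Sigma''$, defined on an extension of the probability space, such that
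\begin{itemize}
\item[\rm(i)] every point of $\Sigma''_i$ is within $3\ell$ of $\Sigma_i$;
\item[\rm(ii)] every $\vv x\in\I$ within $\ell'$ of each of $\Sigma_1'',\dots,\Sigma''_d$ is approximated at some scale $\rho\le\ell$;
\item[\rm(iii)] $p_{\Sigma''}(\vv x,\rho)\le\eta\rho^\sigma$ for all $\vv x\in\I$ and $\rho\le7\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Let $C$ be the regularity constant of $\Sigma$, and take $\ell$ so small that always $\dist(\Sigma_i,A_i\cup B_i)\ge4\ell$. Let $H\ge H_0$, where $H_0\ge1/\ell$ is large in terms of $\ell$ and $n$. The parameter $H$ is fixed until the last step. Implied constants depend only on $n,\tau,\ve$, unless $\ell$ is indicated.

\medskip\noindent\emph{Step 1: rational walls.}
For $1\le i\le d$, $1\le j\le n$ and integers $0\le k\le1/\ell$, choose an integral form $P_{ijk}$ uniformly at random subject to
$$
P_{ijk}\equiv x_i\pmod 2,\qquad|P_{ijk}-H(x_j-k\ell)|\le\frac{\ell H}{4(n+1)}\,.
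$$
Both conditions refer to coefficients. Thus the coefficients are independent and each has $\asymp\ell H$ possible values. The forms are chosen independently of each other and of $\Sigma$. On $\I$, the function $P_{ijk}/H$ differs from $x_j-k\ell$ by at most $\ell/4$. Put
$$
G_i:=\I\cap\bigcup_{j,k}\{P_{ijk}=0\},\qquad\Sigma_i':=\{\vv x\in G_i:\dist(\vv x,\Sigma_i)\le2\ell\}.
$$
A path from $A_i$ to $B_i$ meets $\Sigma_i$ at some point $\vv y$ and then leaves $B(\vv y,2\ell)$. By the time it does so, some coordinate $x_j$ has swept out an interval of length $2\ell$, so some $P_{ijk}$ has changed sign. Hence $\Sigma'$ is a frame.

If $\dist(\vv x,G_i)\le\rho$, then
\begin{equation}\label{short}
|P_{ijk}\circ\pi_{\vv x,\rho}|\le2H\rho\qquad\text{for some }j,k.
\end{equation}
Forms with distinct indices $i$ are linearly independent, since they are so modulo $2$. Therefore Lemma~\ref{gon}(a) applies at any point close to all the $G_i$.

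Suppose that $1/H\le\rho\le21\ell$. Only $O(1)$ pairs $(j,k)$ can contribute points of $G_i$ within $\rho$ of $\vv x$. For each of them, once the other coefficients are given, \eqref{short} leaves $O(H\rho)$ values for the constant term. By independence,
\begin{equation}\label{coarse}
p_{\Sigma'}(\vv x,\rho)\ll p_\Sigma(\vv x,23\ell)\,(\rho/\ell)^d\ll C\rho^d\qquad(1/H\le\rho\le21\ell).
\end{equation}

\medskip\noindent\emph{Step 2: a random displacement.}
Define $\delta$ by $H^d\delta^\beta=c_1$, where $c_1\le1$ is a small constant. Then $\delta\le1/H$. If $\vv x$ is within $2\delta$ of every $G_i$, then \eqref{down} with $T=4H\delta$ gives
$$
\lambda(\vv x,\delta)^{m+1}\ll H^d\delta^{-m}=c_1\delta^{-(m+1)\nu}.
$$
Fix $c_1$ so small that every such $\vv x$ is approximated at scale $\delta$.

The walls $\Sigma'_i$ may concentrate near points that are already approximated, but near these points we are free to move them further. Define the non-random function
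$$
u(\vv x):=\max\Big\{\delta,\ \sup\big\{\rho-|\vv x-\vv y|:\ \vv y\in\I,\ 0<\rho\le1/H,\ \lambda(\vv y,\rho)\le\ve\rho^{-\nu}\big\}\Big\}.
$$
It is $1$-Lipschitz and $\delta\le u\le1/H\le\ell$. If $u(\vv x)>\delta$, then \eqref{move} shows that $\vv x$ is approximated at some scale $\rho\le1/H$. In the other direction,
\begin{equation}\label{above}
\lambda(\vv x,\rho)>\ve\rho^{-\nu}\qquad\text{for }u(\vv x)<\rho\le1/H.
\end{equation}
Take new independent variables $\xi_i$, uniform on $(0,1]$, and put
$$
\Sigma''_i:=\{\vv x\in\I:\dist(\vv x,\Sigma'_i)=\xi_iu(\vv x)\}.
$$
Then (i) holds, and $\Sigma''$ is a frame by the intermediate value theorem. Moreover,
\begin{equation}\label{level}
\dist(\vv x,\Sigma_i'')\le\rho\quad\Longrightarrow\quad|\dist(\vv x,\Sigma'_i)-\xi_iu(\vv x)|\le2\rho\,.
\end{equation}
This gives (ii) for any $\ell'\le\delta/2$, since either $u(\vv x)>\delta$, or $\vv x$ is within $2\delta$ of every $G_i$. Conditioning on $\Sigma'$, we also obtain from \eqref{level} that
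\begin{equation}\label{spread}
p_{\Sigma''}(\vv x,\rho)\le(4\rho/r)^d\,p_{\Sigma'}(\vv x,3r),\qquad\text{where }r:=\max\{\rho,u(\vv x)\}.
\end{equation}
As $r\ge\delta$, the frame $\Sigma''$ is regular.

\medskip\noindent\emph{Step 3: small scales.}
Let $\rho\le7\ell$. If $3r\ge1/H$, then \eqref{coarse} and \eqref{spread} give $p_{\Sigma''}(\vv x,\rho)\ll C\rho^d$.

Now suppose that $3r<1/H$ and $p_{\Sigma'}(\vv x,3r)\neq0$. Then Lemma~\ref{gon}(a) applies to $\pi_{\vv x,3r}$ with $T=6Hr$. By \eqref{count} and \eqref{above}, the number of integral forms with $|P\circ\pi_{\vv x,3r}|\le T$ is
$$
\ll H^{n+1}r\max\{1,r^{\nu-1}H^{-1}\}^{m+1}=H^{n+1}\max\{r,\ r^\beta H^{-m-1}\}.
$$
There are $O(1/\ell)$ forms $P_{ijk}$, and each is uniform on a set of $\asymp(\ell H)^{n+1}$ forms. By \eqref{short} and the independence of the $G_i$,
$$
p_{\Sigma'}(\vv x,3r)\ll_\ell r^d+r^{d\beta}H^{-d(m+1)}\ll r^d+r^\sigma(\delta/r)^{(m+1)\beta}.
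$$
By \eqref{spread}, in this case
$$
p_{\Sigma''}(\vv x,\rho)\ll_\ell\rho^d+\rho^\sigma(\rho/r)^{d-\sigma}(\delta/r)^{(m+1)\beta}.
$$
Here $\rho<1/H$ and $r\ge\max\{\rho,\delta\}$. Put $\theta:=\min\{d-\sigma,(m+1)\beta\}>0$. Combining the two cases, for all $\rho\le7\ell$ we have
\begin{equation}\label{oneH}
\rho^{-\sigma}p_{\Sigma''}(\vv x,\rho)\le O(C\ell^{d-\sigma})+O_\ell\big(H^{-\theta}+\min\{\rho/\delta,\delta/\rho\}^\theta\big).
\end{equation}

\medskip\noindent\emph{Step 4: a random height.}
For small $\ell$ the first term in \eqref{oneH} is at most $\eta/2$. Now begin the construction by choosing $H$ uniformly from $\{2H_0,4H_0,\dots,2^JH_0\}$, independently of $\Sigma$. The corresponding values of $\delta$ form a geometric progression. Hence the sum of the second term over these $H$ is $O_\ell(1)$, uniformly in $\rho$ and $J$. Its average is at most $\eta/2$ when $J$ is large, which proves (iii). Only finitely many $H$ occur, so $\Sigma''$ is still regular, and (ii) holds with $\ell'$ equal to half the least value of $\delta$.
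\end{proof}

\subsection{Completion of the proof}

Start from a regular random frame $\Sigma^1$. Obtain $\Sigma^{k+1}$ from $\Sigma^k$ by Proposition~\ref{step}, with $\eta=1/k$ and parameters $\ell_k,\ell_k'$. We arrange that $\ell_{k+1}\le\min\{\ell_k/2,\ell_k'/6\}$. Put
$$
Z:=\{\vv x\in X:\dist(\vv x,\Sigma^k_i)\le6\ell_k\text{ for all }i,k\}.
$$
By \eqref{hit} there are points $\vv x_k\in X\cap\bigcap_i\Sigma_i^k$, and by (i) any limit point of them lies in $Z$. So $Z$ is never empty. By (ii), $Z\subset\cS_n(\psi)\cap X$.

Let $\vv x\in\I$ and $\ell_{k+1}<\rho\le\ell_k$. If $B(\vv x,\rho)$ meets $Z$, then $\vv x$ is within $7\rho$ of every $\Sigma_i^{k+1}$. By (iii), this has probability at most $(7\rho)^\sigma/k$.

Now cover $\cS_n(\psi)\cap X$ by countably many balls centred in $\I$, with radii $\rho_j\le\ell_k$. One of them always meets $Z$, so $\sum_j(7\rho_j)^\sigma\ge k$. Letting $k\to\infty$ proves Theorem~\ref{t1}.\qed

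\section{Manifolds of class $C^{1,\alpha}$: proof of Theorem~\ref{t2}}\label{s:holder}

A $C^{1,\alpha}$ manifold with $\alpha>\alpha_0$ is also $C^{1,\alpha_0}$, so we assume that $0<\alpha\le\alpha_0$. We may take $\cM$ to be the graph of $\vv f:\cU\to\R^m$, where $\cU\subset\R^d$ is an open cube and $D\vv f$ is bounded and $\alpha$-H\"older on $\cU$. As in \cite{B12,BLVV}, we use boxes aligned with the tangent planes. They correspond to the charts
\begin{equation}\label{chart}
\pi_{\vv x,\rho,\omega}(\vv z,\vv w):=\big(\vv x+\rho\vv z,\ \vv f(\vv x)+\rho D\vv f(\vv x)\vv z+\rho\omega\vv w\big)\qquad(\vv z\in\R^d,\ \vv w\in\R^m),
\end{equation}
which have determinant $\rho^n\omega^m$. Put
\begin{equation}\label{gam}
\gamma:=1-(1+\alpha)\nu=\frac{\tau-\alpha}{\tau+1},\qquad\gamma_0:=\frac{1-m\alpha}{n+1}\,.
\end{equation}
The condition $\alpha\le\alpha_0$ is equivalent to $\gamma_0\le\gamma$, and $\gamma_0>0$ by \eqref{ids}. Theorem~\ref{t2} is the case $\kappa=\gamma$ of the next statement. The other case is needed for Theorem~\ref{t3}.

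\begin{prop}\label{low}
Let $\gamma_0\le\kappa\le\gamma$ and $t:=\beta(n+1+m\alpha/\kappa)$. If $\kappa<\gamma$, assume that for almost every $\vv x\in\cU$
\begin{equation}\label{rec}
\lambda(\pi_{\vv x,\rho,\rho^\alpha})\ge\rho^{\kappa-1}\quad\text{for arbitrarily small }\rho.
\end{equation}
Then $\cH^t(\cS_n(\psi)\cap\cM)=\infty$.
\end{prop}

\begin{proof}
By \eqref{ids},
\begin{equation}\label{tle}
t\le\frac\sigma{1-m\alpha}\le s\le\frac d{1+\alpha}<d\,.
\end{equation}
For $\zeta>0$, let $\cO(\zeta)$ be the open set of $\vv x\in\cU$ such that $|q(\vv x,\vv f(\vv x))-\vv p|<\min\{\psi(q),\zeta\}$ for some $(q,\vv p)\in\N\times\Z^n$. We will show that for almost every $\vv x$ and every $\zeta$ there are arbitrarily small $r$ with
\begin{equation}\label{goal}
\cH^t_\infty\big(B(\vv x,3r)\cap\cO(\zeta)\big)\gg r^d.
\end{equation}
Here and below, implied constants are independent of $\zeta$ and of the points and scales involved.

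This suffices. For each $k$, take finitely many such balls, with $\zeta=1/k$ and $r<1/k$, that cover all of $\cU$ except a set of measure at most $2^{-k}$. Theorem~B then gives $\cH^t(\bigcap_\zeta\cO(\zeta))=\infty$, and the graph of $\vv f$ over this intersection lies in $\cS_n(\psi)$.

\medskip\noindent\emph{Step 1: three observations.} Let $\rho^\alpha\le\omega\le1$.

(A) In the chart $\pi_{\vv x,\rho,\omega}$ the manifold is the graph of a map $F$ with $|F|,|DF|\ll1$ on $|\vv z|\le6$. For $\vv x'=\vv x+\rho\vv z'$, the map $\pi_{\vv x,\rho,\omega}^{-1}\circ\pi_{\vv x',\rho,\omega}$ sends $(\vv z,\vv w)$ to $(\vv z'+\vv z,\,F(\vv z')+DF(\vv z')\vv z+\vv w)$. So moving $\vv x$ by at most $6\rho$ changes $\lambda(\pi_{\vv x,\rho,\omega})$ and each $|P\circ\pi_{\vv x,\rho,\omega}|$ by a bounded factor.

(B) Write $\vv p=(\vv a,\vv a')\in\Z^d\times\Z^m$. The vectors of $\Lambda(\pi_{\vv x,\rho,\omega})$ are
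$$
\Big(q,\ \frac{\vv a-q\vv x}\rho,\ \frac{\vv a'-q\vv f(\vv x)-D\vv f(\vv x)(\vv a-q\vv x)}{\rho\omega}\Big).
$$
Multiply such a vector by $(\rho\omega)^\nu$ and let $\rho$ increase, either with $\omega$ fixed or with $\omega=\rho^\alpha$. Since $\nu<1$ and $\gamma>0$, no coordinate other than the first increases in absolute value.

(C) Call $(\vv x,\rho,\omega)$ \emph{resonant} if one of these vectors has norm equal to $q$, with $0<q\le\ve(\rho\omega)^{-\nu}$. Then $|\vv a/q-\vv x|\le\rho$ and $|\vv a'/q-\vv f(\vv a/q)|\ll\rho\omega$. So every $\vv x'\in B(\vv a/q,\rho\omega)$ satisfies
$$
|q(\vv x',\vv f(\vv x'))-\vv p|\ll q\rho\omega\le\min\{\ve^{1+\tau}q^{-\tau},\ \ve\rho^{\tau\nu}\}.
$$
Fix $\ve\in(0,1)$ small in terms of $c$ and $\vv f$. Then, for a resonant triple with $\rho$ small, $B(\vv x,2\rho)\cap\cO(\zeta)$ contains a ball of radius $\rho\omega$.

\medskip\noindent\emph{Step 2: points with short vectors.}
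Let $\vv x\in\cU\setminus\Q^d$. Suppose that $\lambda(\pi_{\vv x,\rho,\rho^\alpha})\le\ve\rho^{\gamma-1}$ for arbitrarily small $\rho$, and note that $\rho^{\gamma-1}=(\rho^{1+\alpha})^{-\nu}$. The shortest vectors have $q\ne0$, since otherwise $|\vv a|,|\vv a'|<1$. We take $q>0$. As $|q\vv x-\vv a|\le\rho^\gamma$, we have $q\to\infty$ as $\rho\to0$.

Define $r\ge\rho$ by $q=\ve r^{\gamma-1}$. Then $r\to0$, and $(\vv x,r,r^\alpha)$ is resonant by (B). By (C) and \eqref{tle}, the content in \eqref{goal} is $\gg r^{(1+\alpha)t}\ge r^d$, as required.

For almost every other $\vv x$ there are arbitrarily small $r$ such that
\begin{equation}\label{bal}
\lambda(\pi_{\vv x,r,\omega})\ge\ve r^{\kappa-1}\ge\ve(r\omega)^{-\nu},\qquad\text{where }\omega:=r^\alpha.
\end{equation}
This is automatic if $\kappa=\gamma$, and follows from \eqref{rec} otherwise. Fix such $\vv x$, $r$ and $\omega$ for the rest of the proof.

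\medskip\noindent\emph{Step 3: rational planes crossing $\cM$.}
Let $H:=Kr^{-\kappa}$, and for $1\le i\le d$ let $\cF_i$ be the set of integral forms $P$ with
$$
|P\circ\pi_{\vv x,r,\omega}-Hrz_i|\le c_2Hr.
$$
We choose the constant $c_2$ small and then the constant $K$ large. By \eqref{bal} and Lemma~\ref{gon}(b),
\begin{equation}\label{many}
\#\cF_i\gg H^{n+1}r\omega^{-m}.
\end{equation}
Let $\vv P=(P_1,\dots,P_d)\in\cF_1\times\dots\times\cF_d$. As $c_2$ is small, the $P_i$ are linearly independent. In the chart $\pi_{\vv x,r,\omega}$, their restrictions to the manifold are $Hr(z_i+O(c_2))$ on $[-1,1]^d$. By the Poincar\'e--Miranda theorem they have a common zero $(\vv y,\vv f(\vv y))$, where $\vv y=\vv y(\vv P)$ satisfies $|\vv y-\vv x|\le r$.

By (A), $|P_i\circ\pi_{\vv y,r,\omega}|\ll Hr$. These forms have constant term zero, so
\begin{equation}\label{Psmall}
|P_i\circ\pi_{\vv y,\rho,\omega}|\ll H\rho\qquad(0<\rho\le r).
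\end{equation}
Consider the continuous function $\phi(\rho):=(\rho\omega)^\nu\lambda(\pi_{\vv y,\rho,\omega})$. By \eqref{down},
$$
\phi(\rho)^{m+1}\ll H^d(\rho\omega)^\beta,
$$
so $\phi(\rho)\to0$ as $\rho\to0$. By \eqref{bal} and (A), $\phi(r)>\ve'$ for some constant $\ve'\in(0,\ve)$. Let $\rho(\vv P)$ be the largest $\rho<r$ with $\phi(\rho)\le\ve'$. Then
\begin{equation}\label{stop}
\lambda(\pi_{\vv y,\rho,\omega})\ge\ve'(\rho\omega)^{-\nu}\quad\text{and}\quad H^{-d}\ll(\rho\omega)^\beta\qquad\text{for }\rho(\vv P)\le\rho\le r.
\end{equation}
At $\rho=\rho(\vv P)$ a shortest vector has $|q|=\ve'(\rho\omega)^{-\nu}$, for otherwise (B) would allow us to increase $\rho$. Thus $(\vv y,\rho(\vv P),\omega)$ is resonant. By (C) there is a ball
$$
E(\vv P)\subset B(\vv y,2\rho(\vv P))\cap\cO(\zeta)\subset B(\vv x,3r)\cap\cO(\zeta)
$$
of radius $\omega\rho(\vv P)$.

\medskip\noindent\emph{Step 4: distribution of the balls.}
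We claim that, for any $\vv x'\in\R^d$ and $\rho>0$, the proportion of tuples $\vv P$ with
\begin{equation}\label{tuples}
\rho(\vv P)\le\rho\quad\text{and}\quad|\vv y(\vv P)-\vv x'|\le3\rho
\end{equation}
is $\ll(\rho\omega)^tr^{-d}$. For $\rho\ge r$ this is trivial by \eqref{tle}.

Let $\rho<r$, and let $\vv y$ belong to one tuple satisfying \eqref{tuples}. By \eqref{Psmall} and (A), all forms in all such tuples satisfy $|P\circ\pi_{\vv y,\rho,\omega}|\ll H\rho$. By \eqref{count} and \eqref{stop}, the number of these forms is
$$
\ll H^{n+1}\rho\,\omega^{-m}\max\Big\{1,\frac{(\rho\omega)^\nu}{H\rho}\Big\}^{m+1}
=H^{n+1}\omega^{-m}\max\big\{\rho,\ (\rho\omega)^\beta\omega^mH^{-m-1}\big\}.
$$
By \eqref{many} and $\omega\asymp H^{-\alpha/\kappa}$, the proportion in question is
$$
\ll r^{-d}\max\big\{\rho^d,\ (\rho\omega)^{d\beta}H^{-d(m+1+m\alpha/\kappa)}\big\}.
$$
The first entry is at most $(\rho\omega)^{d/(1+\alpha)}\le(\rho\omega)^t$. The second is $\ll(\rho\omega)^t$ by \eqref{stop} and the definition of $t$. This proves the claim.

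Let $\mu$ be the average over $\vv P$ of normalised Lebesgue measure on $E(\vv P)$, and let $B=B(\vv x',R)$ be any ball. Sort the tuples for which $E(\vv P)$ meets $B$ by the least integer $k\ge0$ with $\omega\rho(\vv P)\le2^kR$. Tuples in the $k$-th class satisfy \eqref{tuples} with $\rho=2^kR/\omega$, and $B$ contains a fraction $O(2^{-kd})$ of each of their balls. Since $t<d$,
$$
\mu(B)\ll\sum_{k\ge0}2^{-kd}(2^kR)^tr^{-d}\ll R^tr^{-d}.
$$
The mass distribution principle now gives \eqref{goal}.
\end{proof}

\section{Manifolds that avoid rational points: proof of Theorem~\ref{t3}}

Fix $0\le\alpha<\frac1m$ and keep the notation \eqref{gam}. We build $\cM_\alpha$ one scale at a time. In each small box we make it transverse to the simplest rational subspace of each dimension. The construction does not involve $\tau$.

\subsection{The construction}

Let $R_k:=R_0+k$ and $W_k:=2R_k^\alpha$, where the integer $R_0$ is so large that $2W_k^m\le R_k$ for all $k\ge0$. Put $\rho_0=\omega_0=1$, $\rho_{k+1}:=\rho_k/R_k$ and $\omega_{k+1}:=\omega_k/W_k$. Then
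\begin{equation}\label{scales}
\omega_k=2^{-k}\rho_k^\alpha,\qquad\text{and}\qquad C^kR_k^C=\rho_k^{-o(1)}\ \text{ for every fixed }C\ge1.
\end{equation}
Let $N:=d+2$, $\vv f_0:=0$ and
$$
\vv f_{k+1}(\vv x):=\vv f_k(\vv x)+\rho_k\omega_k\Phi_k(\vv x/\rho_k),
$$
where the smooth maps $\Phi_k:\R^d\to\R^m$ are to be chosen with $\|\Phi_k\|_{C^N}\le1$. The $k$-th increment has $C^{1,\alpha}$ norm $O(2^{-k})$, so $\vv f:=\lim\vv f_k$ is of class $C^{1,\alpha}$. Let $\cM_\alpha$ be its graph over $(0,1)^d$. Summing geometric series gives
\begin{equation}\label{der}
|\vv f-\vv f_k|\ll\rho_k\omega_k,\quad|D\vv f-D\vv f_k|\ll\omega_k,\quad|D^j\vv f_k|\ll\rho_k^{1-j}\omega_k\quad(2\le j\le N).
\end{equation}

Divide $[0,1]^d$ into cubes of side $\rho_k$, said to be of \emph{level} $k$. For such a cube $I$ with centre $\vv x_I$, let $\pi_I$ be the chart \eqref{chart} with parameters $(\vv x_I,\rho_k,\omega_k)$ and with $\vv f_k$ in place of $\vv f$. The cube $I$ corresponds to $\vv z\in\Omega:=[-\frac12,\frac12]^d$. In this chart the graph of $\vv f_{k+1}$ is the graph of a map $F_I$. By \eqref{der}, whatever the choice of $\Phi_k$, the $C^N$ norm of $F_I$ on $[-1,1]^d$ is at most a constant $C_0=C_0(n)$.

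Let $V$ be a linear space of forms with orthonormal basis $L_1,\dots,L_e$. Given a map $F$, put $G(\vv z):=\big(L_i(\vv z,F(\vv z))\big)_{i\le e}$ and
$$
\trv(F,V):=\min_{\vv z\in\Omega}\ \max\Big\{\|G(\vv z)\|,\ \min_{\xi\in\R^e,\ \|\xi\|=1}\|\xi\,DG(\vv z)\|\Big\}.
$$
The inner minimum is zero if $e>d$. The quantity $\trv(F,V)$ does not depend on the basis. It is continuous in $(F,V)$, and it is Lipschitz in $F\in C^1(\Omega)$ with a constant depending only on $n$. The proof of the next lemma uses the colouring argument of Donaldson \cite{Don}.

\begin{lem}\label{trans}
There is $\eta=\eta(n)>0$ with the following property. Suppose that $\vv f_k$ is given, together with spaces of forms $V_{I,e}$ of dimension $e$, for each cube $I$ of level $k$ and each $1\le e\le n$. Then $\Phi_k$ can be chosen so that $\trv(F_I,V_{I,e})\ge\eta$ for all $I$ and $e$.
\end{lem}

\begin{proof}
We first claim that for each $\ve>0$ there is $\eta(\ve)>0$ with the following property. For any $F$ of $C^N$ norm at most $C_0$ on $[-1,1]^d$, and any spaces $V_e$ of dimension $e=1,\dots,n$, there is $\vv v\in\R^m$ with $|\vv v|\le\ve$ and $\trv(F+\vv v,V_e)\ge\eta(\ve)$ for all $e$.

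If not, take counterexamples for a sequence of values of $\eta$ tending to zero. Along a subsequence, the spaces converge to spaces $V_e$ and the maps converge in $C^{N-1}$ to a map $F$. The common zero set $\Pi_e$ of the forms in $V_e$ is empty or is an affine subspace of codimension $e$. By Sard's theorem, almost every $\vv v$ is a regular value of each of the maps $(\vv z,\vv w)\mapsto\vv w-F(\vv z)$ on $\Pi_e\cap\{|\vv z|<1\}$. For such $\vv v$ the graph of $F+\vv v$ is transverse to each $\Pi_e$, so $\trv(F+\vv v,V_e)>0$. Taking $|\vv v|\le\ve$ and using continuity, we reach a contradiction.

Fix a smooth function $\chi$ equal to $1$ on $\Omega$ and supported in $(-1,1)^d$. We take
$$
\Phi_k(\vv z)=\sum_I\chi(\vv z-\vv x_I/\rho_k)\,\vv v_I\,.
$$
Colour the cubes with $2^d$ colours according to the parities of their positions. Terms of the same colour have disjoint supports. Add the terms one colour at a time. For a cube $I$ of the $j$-th colour, adding the terms of that colour changes $F_I$ on $\Omega$ by the constant $\vv v_I$. By the claim we can take $|\vv v_I|\le\ve_j$ and achieve $\trv(F_I,V_{I,e})\ge\eta(\ve_j)$ at that stage.

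Choose $\ve_1$ with $2\ve_1\|\chi\|_{C^N}\le1$, and choose $\ve_{j+1}\le\ve_j/2$ small compared with $\eta(\ve_j)$. Then all partial sums have $C^N$ norm at most $1$, and the later colours reduce the bound $\eta(\ve_j)$ by at most a half. So $\eta=\frac12\min_j\eta(\ve_j)$ works.
\end{proof}

Let $\Gamma_I$ be $\Gamma(\pi_I)$ rescaled to have covolume $1$. Let $\Delta_e(I)$ be the least Euclidean covolume of a subgroup of $\Gamma_I$ of rank $e$, so that $\Delta_0=\Delta_{n+1}=1$. Let $\Gamma_{I,e}$ be a subgroup attaining it, and let $V_{I,e}$ be its real span. These objects depend only on $\vv f_k$. We choose $\Phi_k$ by Lemma~\ref{trans}, and this completes the construction.

\subsection{A moment estimate}

\begin{lem}\label{moment}
Let $0<b\le(m+1)/\gamma_0$. The average of $\big(\rho_k^{\gamma_0-1}/\lambda(\pi_I)\big)^b$ over the cubes $I$ of level $k$ is at most $\rho_k^{-o(1)}$.
\end{lem}

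The proof uses a height function of the type introduced by Eskin, Margulis and Mozes \cite{EMM}, with a concave system of exponents as in \cite{KKLM}. Transversality is what permits exponents as large as those in the lemma.

\begin{proof}
Put $a_0:=0$ and
$$
a_e:=\gamma_0\min\Big\{1,\frac{n+1-e}{m+1}\Big\}\qquad(1\le e\le n+1).
$$
This sequence is concave. We have $a_e=\gamma_0$ for $1\le e\le d$, and $a_n=\gamma_0/(m+1)$.

Fix $I$ of level $k$. Write $R=R_k$, $W=W_k$ and $\Theta:=(RW^{-m})^{1/(n+1)}$, so that $1\le\Theta\le R^{\gamma_0}$. Let $J\subset I$ be one of the $R^d$ cubes of level $k+1$, and put $\vv z_J:=(\vv x_J-\vv x_I)/\rho_k\in\Omega$. Then
$$
\pi_I^{-1}\circ\pi_J(\vv z,\vv w)=\Big(\vv z_J+\frac{\vv z}R,\ F_I(\vv z_J)+\frac{DF_I(\vv z_J)\vv z}R+\frac{\vv w}{RW}\Big).
$$
Hence $\Gamma_J=g_J\Gamma_I$, where
$$
g_J=\Theta^{-1}\operatorname{diag}\big(R,\ \mathrm{Id}_d,\ W^{-1}\mathrm{Id}_m\big)\,u_J\,.
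$$
Here $u_J$ sends a form $L$ to the value and the gradient at $\vv z_J$ of $L(\vv z,F_I(\vv z))$, followed by the last $m$ coefficients of $L$. It is unipotent with bounded entries. Let $\vartheta_e(J)$ be the factor by which $g_J$ multiplies $e$-dimensional volume on $V_{I,e}$.

\medskip\noindent\emph{Step 1: a single subspace.} We show that
\begin{equation}\label{avg}
R^{-d}\sum_{J\subset I}\vartheta_e(J)^{-1/a_e}\ll1\qquad(1\le e\le n).
\end{equation}
Let $G$ be the map attached to $F_I$ and $V_{I,e}$. The images under $u_J$ of the orthonormal basis are the rows of an $e\times(n+1)$ matrix $\big(G(\vv z_J)\,|\,DG(\vv z_J)\,|\,*\,\big)$. It has bounded entries and an $e\times e$ minor of size $\gg1$. By Cramer's rule, given any such minor, we can exchange one of its columns for $G(\vv z_J)$ and obtain a minor of size $\gg\|G(\vv z_J)\|$.

If $\|G(\vv z_J)\|\ge\eta$, it follows that $\vartheta_e(J)\gg\Theta^{-e}RW^{-m}=\Theta^{n+1-e}\ge1$. These $J$ contribute $O(1)$ to \eqref{avg}.

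If $\|G(\vv z_J)\|<\eta$, then Lemma~\ref{trans} shows that $e\le d$ and that $DG(\vv z_J)$ itself has an $e\times e$ minor of size $\gg1$. Using this minor and the exchanged one, we get
$$
\vartheta_e(J)\gg\Theta^{-e}\max\{1,R\|G(\vv z_J)\|\}.
$$
Cut $\Omega$ into a bounded number of cubes on which $DG$ is nearly constant. If one of them contains a point with $\|G\|<\eta$, then there are $e$ coordinates such that $G$ is uniformly bi-Lipschitz on each slice of that cube in those coordinates. So, for $l\ge0$, the proportion of $J$ with $\|G(\vv z_J)\|<\min\{\eta,2^l/R\}$ is $\ll(2^l/R)^e$. The remaining $J$ therefore contribute
$$
\ll\Theta^{e/\gamma_0}R^{-e}\sum_{l\ge0}2^{l(e-1/\gamma_0)}\ll1,
$$
because $\Theta\le R^{\gamma_0}$ and $1/\gamma_0\ge n+1>e$. This proves \eqref{avg}.

\medskip\noindent\emph{Step 2: all subspaces.}
The maps $g_J^{\pm1}$ have norm $O(R)$. So, for a suitable constant $C_1$, they multiply the covolume of any subgroup of rank at most $n$ by less than $M_k:=C_1R_k^n$. For a cube $I'$ of any level, let $h_k(I')$ be the least $h\ge1$ such that
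\begin{equation}\label{height}
\Delta_e(I')\ge M_k^{-e(n+1-e)}h^{-a_e}\qquad(0\le e\le n+1).
\end{equation}
Suppose that $h_k(J)>1$. Then, for $I'=J$ and $h=h_k(J)$, equality holds in \eqref{height} for some $1\le e\le n$. We claim that $\Gamma_{J,e}=g_J\Gamma_{I,e}$ for this $e$.

If not, these two primitive subgroups have different spans. Their intersection and their sum then have ranks $e-j$ and $e+j$ for some $j\ge1$. By the minimality of $\Gamma_{I,e}$, we have $\cov(g_J\Gamma_{I,e})<M_k^2\Delta_e(J)$. The inequality $\cov(A\cap B)\cov(A+B)\le\cov(A)\cov(B)$ for primitive subgroups \cite[Lemma 5.6]{EMM} now gives
$$
\Delta_{e-j}(J)\Delta_{e+j}(J)<M_k^2\Delta_e(J)^2.
$$
But \eqref{height} and the concavity of $(a_e)$ show that the left side is at least $M_k^{2j^2}\Delta_e(J)^2$. This contradiction proves the claim.

Thus $\Delta_e(J)=\vartheta_e(J)\Delta_e(I)$, and so $h_k(J)\le\vartheta_e(J)^{-1/a_e}h_k(I)$. In all cases,
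$$
h_{k+1}(J)\le h_k(J)\le h_k(I)\Big(1+\sum_{e=1}^n\vartheta_e(J)^{-1/a_e}\Big).
$$
By \eqref{avg} and induction, the average of $h_k(I)$ over the cubes of level $k$ is $O(C^k)$ for some constant $C$. By \eqref{height} and \eqref{scales}, the average of $\Delta_n(I)^{-1/a_n}$ is at most $\rho_k^{-o(1)}$.

Finally, $\Delta_n(I)$ is the length of a shortest non-zero vector in the lattice dual to $\Gamma_I$. Hence
$$
\lambda(\pi_I)\asymp\Delta_n(I)\,(\rho_k^n\omega_k^m)^{-1/(n+1)}=\Delta_n(I)\,\rho_k^{\gamma_0-1+o(1)}.
$$
This proves the lemma for $b=1/a_n$. Smaller $b$ follow by H\"older's inequality.
\end{proof}

\subsection{Completion of the proof}

\emph{The upper bound.} Let $Q_k:=(\rho_{k+1}\omega_{k+1})^{-\nu}=\rho_k^{\gamma-1+o(1)}$. Let $\mathcal N_k$ be the set of $(q,\vv p)$ such that $1\le q\le Q_k$ and $\vv p/q$ is within $\rho_k\omega_k$ of some point $(\vv x,\vv f(\vv x))\in\cM_\alpha$. If $I$ is a cube of level $k$ containing $\vv x$, then $|\pi_I^{-1}(\vv p/q)|\ll1$ by \eqref{der}. So $(q,\vv p)$ gives a non-zero vector of $\Lambda(\pi_I)$ of norm $\ll Q_k$.

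The number of non-zero vectors of norm at most $T$ in $\Lambda(\pi_I)$ is $\ll(T/\lambda(\pi_I))^b$ for every $b\ge n+1$; there are none if $T<\lambda(\pi_I)$. By Lemma~\ref{moment},
$$
\#\mathcal N_k\le\rho_k^{-d+b(\gamma-\gamma_0)-o(1)}\qquad\text{for }n+1\le b\le(m+1)/\gamma_0\,.
$$
A direct calculation from \eqref{gam} gives
$$
d-b(\gamma-\gamma_0)=\begin{cases}(1+\alpha)\,s&\text{if }b=n+1,\\[1ex](1+\alpha)\,\dfrac\sigma{1-m\alpha}&\text{if }b=(m+1)/\gamma_0\,.\end{cases}
$$
Given an approximation with denominator $q$, choose $k$ with $\rho_{k+1}\omega_{k+1}<q^{-1-\tau}\le\rho_k\omega_k$. We see that each point of $\cS_n(\tau)\cap\cM_\alpha$ lies, for infinitely many $k$, in a ball $B(\vv p/q,\rho_k\omega_k)$ with $(q,\vv p)\in\mathcal N_k$. Since $\rho_k\omega_k\le\rho_k^{1+\alpha}$, the Hausdorff--Cantelli lemma gives the upper bound in Theorem~\ref{t3}.

\medskip\noindent\emph{The lower bound.} For $\alpha=0$ this follows from Theorem~\ref{t1}, and for $\alpha\ge\alpha_0$ from Theorem~\ref{t2}. Let $0<\alpha<\alpha_0$ and $\gamma_0<\kappa<\gamma$. If $\vv x$ lies in a cube $I$ of level $k$, then \eqref{der} gives $\lambda(\pi_{\vv x,\rho_k,\omega_k})\asymp\lambda(\pi_I)$. Hence $\lambda(\pi_{\vv x,\rho_k,\rho_k^\alpha})\gg2^{-k}\lambda(\pi_I)$ by \eqref{scales}.

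By Lemma~\ref{moment} with $b=1$, the set of $\vv x$ with $\lambda(\pi_{\vv x,\rho_k,\rho_k^\alpha})<\rho_k^{\kappa-1}$ has measure at most $\rho_k^{\kappa-\gamma_0-o(1)}$. This is summable in $k$, so \eqref{rec} holds almost everywhere. Proposition~\ref{low} gives the lower bound $\beta(n+1+m\alpha/\kappa)$, which tends to $\sigma/(1-m\alpha)$ as $\kappa\to\gamma_0$.\qed

\section{Concluding comments}\label{s:end}

We have found the best general lower bound for $C^1$ and rougher manifolds, and the exact smoothness at which the bound $s$ takes over. Three questions remain.

\medskip\noindent\emph{Problem 1.} For $0<\alpha<\alpha_0$, Theorems~\ref{t2} and~\ref{t3} give
$$
\sigma+\frac{m\alpha(1-m\tau)}{\tau-\alpha}\ \le\ \inf_{\cM}\ \dim\cS_n(\tau)\cap\cM\ \le\ \frac\sigma{1-m\alpha}\,,
$$
where $\cM$ ranges over the $C^{1,\alpha}$ submanifolds of dimension $d$. The two sides agree at $\alpha=0$ and at $\alpha=\alpha_0$. For $n=2$, $\tau=\frac34$ and $\alpha=\frac15$ they are $0.519\ldots$ and $0.535\ldots$, whereas $s=0.714\ldots$. What is the exact infimum? By Proposition~\ref{low}, a manifold can fall below the right side only if \eqref{rec} fails on a set of positive measure for some $\kappa>\gamma_0$.

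\medskip\noindent\emph{Problem 2.} The proof of Theorem~\ref{t1} uses the lower bound on $\psi$ over long ranges of $q$. Does the dimension bound survive for monotonic $\psi$ if $\tau$ is only the lower order of $1/\psi$ at infinity? This is the analogue for rough sets of Problem~1 in \cite{BLVV}.

\medskip\noindent\emph{Problem 3.} Find the counterparts of $\sigma$ and $\alpha_0$ for the weighted theorems of \cite{BLW,AW}.

\end{document}
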